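\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\BB}{\mathbf{B}^2}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Convergence in weak functional It\^o calculus]{A short proof of the convergence theorems of weak functional It\^o calculus}
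\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le\~ao, Ohashi and Simas differentiate a process adapted to a multi-dimensional Brownian motion by taking difference quotients along random walks built from hitting times. Their main results state that the quotients converge weakly to the martingale integrand along every stable approximation, and that every strong Dirichlet process has such an approximation. We derive both statements from a discrete It\^o isometry, tested on elementary integrands. The argument does not use optional stochastic integrals, the theory of weak convergence of filtrations, or compactness in spaces of processes. With one more estimate it shows that, for the canonical approximation of a strong Dirichlet process, the limits hold in norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $B=(B^1,\ldots,B^d)$ be a Brownian motion on a probability space $(\Omega,\F,\Prob)$, and consider a process, adapted to its filtration, of the form
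\begin{equation}\label{dec}
X(t)=X(0)+\sum_{j=1}^d\int_0^tH_j\,dB^j+V(t),\qquad 0\le t\le T,
\end{equation}
where $H$ is square integrable and the paths of $V$ are merely continuous. This note concerns the recovery of $H$ from discrete approximations of $X$.

When $X$ is a smooth functional of the path of $B$, its martingale integrand is the vertical derivative of Dupire \cite{dupire} and Cont and Fourni\'e \cite{CF}. Without smoothness, one may discretize the noise and ask whether the discrete integrands converge; see Jacod, M\'el\'eard and Protter \cite{JMP}, Briand, Delyon and M\'emin \cite{BDM}, Bender and Parczewski \cite{BP}, and Papapantoleon, Possama\"i and Saplaouras \cite{PPS}. Le\~ao and Ohashi \cite{LO} discretize by means of hitting times. On that scheme, Le\~ao, Ohashi and Simas \cite{LOS} built a weak functional It\^o calculus, which they developed further in \cite{LOS1}. We give a short proof of the theorems on which this calculus rests.

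\subsection{Main setup and contributions}

At level $k$, the coordinate $B^j$ is replaced by a walk $A^{k,j}$ which jumps each time $B^j$ has moved by $\epsilon_k$. An \emph{imbedded discrete structure} for $X$ is a sequence of step processes $X^k$, driven by these walks, which converges weakly to $X$. It is \emph{stable} if the martingale parts $\M^kX^k$ converge weakly to the stochastic integral in \eqref{dec}. The quotients $\Delta X^k/\Delta A^{k,j}$ define a discrete gradient $\D^kX^k$. The main results of \cite{LOS} are the following.
\begin{enumerate}[label=(\roman*)]
\item Along every stable structure, $\D^kX^k$ converges weakly to $H$ (Theorem \ref{main}, there and here).
\item Every strong Dirichlet process has a stable structure. It is therefore weakly differentiable, and its drift is the limit of the discrete drifts (Theorem \ref{exist}, there and here).
\end{enumerate}
Our proof rests on the following identity between step processes:
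\begin{equation}\label{isointro}
\E\int_0^\infty \D^kZ(t)\cdot\D^kZ'(t)\,dt=\E\big[\M^kZ(T)\,\M^kZ'(T)\big].
\end{equation}
Every It\^o integral is a norm limit of step martingales $L^k$ whose gradients converge in norm to its integrand. This has to be checked only for elementary integrands, where $L^k$ is explicit. With $Z=X^k$ and $Z'=L^k$, the right-hand side of \eqref{isointro} pairs a weakly convergent sequence with a norm convergent one, and (i) follows. For (ii), we add to $L^k$ a step approximation of $V$ with vanishing energy. Continuity of $V$ suffices for this.

In \cite{LOS}, statement (ii) is deduced from a more specific fact: the \emph{canonical} structure of a strong Dirichlet process, defined by conditional expectations, is stable (Corollary 4.3 there). We do not need this for (ii). We prove it nevertheless in Theorem \ref{canon}, with weak convergence improved to norm convergence. The applications of (i) and (ii) to It\^o processes and backward equations in \cite{LOS} are not revisited.

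\subsection{Relation to earlier proofs}

The only earlier proof of (i) and (ii) that we know is the original one. For (i), it first establishes the convergence of the brackets $[X^k,A^{k,j}]$ by adapting Lemmas 3.4 and 3.5 of \cite{LO}, which involve optional stochastic integrals. It then compares the brackets with time integrals of the gradient, using weak convergence of filtrations \cite{CMS} and a large deviation bound for the mesh. For (ii), it adds an energy inequality, two weak compactness arguments and a comparison of two discrete martingales. None of these steps occurs in our proof of (i) and (ii). An energy inequality reappears only in Theorem \ref{canon}.

Several ingredients are borrowed. The case $Z=Z'$ of \eqref{isointro} is formula (4.3) of \cite{LOS}, where it serves as an a priori bound. Identifying weak limits by pairing them with norm convergent test sequences is a standard device; see Kuwae and Shioya \cite{KuS}. The closest use of it is due to Bender and Parczewski \cite{BP}. They test against discrete Wick exponentials and obtain weak and strong limit theorems for discrete Clark--Ocone derivatives. Their walk is one-dimensional and lives on a deterministic time grid, whereas here the filtration also records random waiting times and the coordinates jump at different instants. The sources of the estimates behind Theorem \ref{canon} are indicated in Section \ref{seccanon}.

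Section \ref{secskel} describes the walks, Section \ref{secdiff} proves \eqref{isointro}, and Section \ref{secmain} contains the three theorems. Two lemmas are proved in the Appendix. No result of \cite{LO,LOS,LOS1} is used.

\subsection{Notation}

We fix $0<T<\infty$ and write $\FF=(\F_t)$ for the usual augmentation of the filtration of $B$. The norm of $L^2(\Prob)$ is $\|\cdot\|_2$, and $Z^*=\sup_{t\le T}|Z(t)|$. The Banach space $\BB$ consists of the $\FF$-adapted c\`adl\`ag processes on $[0,T]$ with $\|Z\|_{\BB}=\|Z^*\|_2<\infty$. Its continuous elements are called \textbf{Wiener functionals}. A c\`adl\`ag process given on $[0,T]$ is kept constant after $T$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega\times[0,\infty);\mathbb{R}^d)$, and $L^2_a$ for the subspace of $\FF$-adapted processes which vanish after $T$. For $K\in L^2_a$ we put $K\cdot B=\sum_j\int_0^\cdot K_j\,dB^j$. If $e_1,\ldots,e_d$ is the standard basis of $\mathbb{R}^d$, the elementary integrands
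\begin{equation}\label{elem}
K=g\one_{(s,t]}e_j,\qquad 0\le s<t\le T,\quad g\in L^\infty(\F_s),\quad 1\le j\le d,
\end{equation}
span a dense subspace of $L^2_a$ \cite[Section 3.2]{KS}. In \eqref{dec} it is always understood that $H\in L^2_a$ and that $V$ is a Wiener functional.

We use basic martingale theory as in \cite[Chapter I]{JS}. In particular, the compensator $Y^p$ of an adapted process $Y$ of locally integrable variation, in a filtration $(\mathcal{G}_t)$, satisfies
\begin{equation}\label{compjump}
\Delta Y^p(S)=\E[\Delta Y(S)\,|\,\mathcal{G}_{S-}]\quad\text{at every finite predictable time }S.
\end{equation}

\section{The discrete skeleton}\label{secskel}

Let $\epsilon_k>0$ tend to zero. (The condition $\sum_k\epsilon_k^2<\infty$ of \cite{LOS} will not be needed.) For $1\le j\le d$, put $T^{k,j}_0=0$ and
\[
T^{k,j}_{n+1}=\inf\{t>T^{k,j}_n:|B^j(t)-B^j(T^{k,j}_n)|=\epsilon_k\},\qquad
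A^{k,j}=B^j(T^{k,j}_n)\ \text{ on }[T^{k,j}_n,T^{k,j}_{n+1}).
\]
Thus $|A^{k,j}-B^j|\le\epsilon_k$. By the strong Markov property, scaling and symmetry, the \emph{step}
\[
\big(T^{k,j}_{n+1}-T^{k,j}_n,\ \Delta A^{k,j}(T^{k,j}_{n+1})\big)
\]
is independent of $\F_{T^{k,j}_n}$ and distributed as $(\epsilon_k^2\tau,\epsilon_k\sigma)$. Here $\tau$ is the exit time of a standard Brownian motion from $(-1,1)$, and $\sigma$ is an independent fair sign. Recall that $\tau$ has a density, that $\E\tau=1$ and that $\E\tau^2<\infty$ \cite[Section 2.8]{KS}.

The $d$ walks are independent, so almost surely no two of them jump together. We list all their jump times as $T^k_1<T^k_2<\cdots$ and put $T^k_0=0$. The usual augmentation of the filtration generated by the $d$ walks is $\FF^k=(\F^k_t)$. It is contained in $\FF$.

\begin{lemma}\label{mart}
Each $A^{k,j}$ is a square-integrable $\FF^k$-martingale on $[0,T]$, and $\Delta A^{k,j}(S)=0$ a.s.\ for every finite $\FF^k$-predictable time $S$.
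\end{lemma}
\begin{proof}
This is a standard property of renewal processes. The details are in Section \ref{appmart}.
\end{proof}

Every waiting time which begins in $[0,T]$, for one walk or for the merged sequence $(T^k_n)$, is at most
\[
\rho_k=\Big(\sum_{j=1}^d\sum_{n\ge0}(T^{k,j}_{n+1}-T^{k,j}_n)^2\one_{\{T^{k,j}_n\le T\}}\Big)^{1/2}.
\]

\begin{lemma}\label{small}
As $k\to\infty$, we have $\rho_k\to0$ in $L^2(\Prob)$, and $\E[g|\F^k_s]\to g$ in $L^2(\Prob)$ for every $g\in L^2(\F_s)$.
\end{lemma}
\begin{proof}
By Lemma \ref{mart}, $\epsilon_k^2\sum_{n\ge1}\Prob\{T^{k,j}_n\le T\}=\E A^{k,j}(T)^2\le(\sqrt T+\epsilon_k)^2$. Hence
\[
\E\rho_k^2=\epsilon_k^4\,\E\tau^2\sum_{j=1}^d\sum_{n\ge0}\Prob\{T^{k,j}_n\le T\}=O(\epsilon_k^2).
\]
For the second claim we may assume, by density, that $g$ is a bounded Lipschitz function of finitely many values of $B$ on $[0,s]$. Replacing each $B^j$ by $A^{k,j}$ gives an $\F^k_s$-measurable variable within $O(\epsilon_k)$ of $g$.
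\end{proof}

\section{The differential skeleton}\label{secdiff}

Let $\St^k$ be the vector space of $\FF^k$-adapted processes $Z$ on $[0,T]$ which are constant on each interval $[T^k_n,T^k_{n+1})$ and satisfy
\[
\En(Z):=\E\sum_{0<t\le T}|\Delta Z(t)|^2<\infty.
\]
We call them \textbf{step processes}, and we call $\En(Z)$ the \textbf{energy} of $Z$. A step process has locally integrable variation, so
\begin{equation}\label{doob}
Z=Z(0)+\M^kZ+\N^kZ,
\end{equation}
where $\N^kZ$ is the $\FF^k$-compensator of $Z-Z(0)$ and $\M^kZ$ is a local martingale. The discrete gradient $\D^kZ$ has the components
\begin{equation}\label{grad}
\D^{k,j}Z=\sum_{n\ge1}\frac{\Delta Z(T^{k,j}_n)}{\Delta A^{k,j}(T^{k,j}_n)}\,\one_{\{T^{k,j}_n\le T\}}\,\one_{[T^{k,j}_n,T^{k,j}_{n+1})}.
\end{equation}
We do not cut the last interval at $T$, so that the isometry below is exact. The maps $\M^k$, $\N^k$ and $\D^k$ are linear.

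\begin{definition}
An \textbf{imbedded discrete structure} for a Wiener functional $X$ is a sequence $\Y=(X^k)_{k\ge1}$, with $X^k\in\St^k$, which converges to $X$ weakly in $\BB$.
\end{definition}

\begin{remark}\label{dictionary}
In the notation of \cite{LOS}, $\M^kX^k$ is $M^{\Y,k}$, and $\N^kX^k$ is $\sum_j\int_0^\cdot\mathbb{U}^{\Y,k,j}X(s)\,ds$. Indeed, the $j$-th integral is defined there as the compensator of the jumps that $X^k$ makes together with $A^{k,j}$. The restriction of $\D^{k,j}X^k$ to $[0,T]$ is $\D^{\Y,k,j}X$. The display (3.9) which introduces this process in \cite{LOS} is misprinted, since read literally it vanishes for almost every $t$. Formula \eqref{grad} is the one used in the proof of Theorem 4.1 there.
\end{remark}

\begin{proposition}\label{iso}
For $Z\in\St^k$, the process $\M^kZ$ is a square-integrable $\FF^k$-martingale and
\begin{equation}\label{isonorm}
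\|\D^kZ\|^2=\En(Z)=\|\M^kZ(T)\|_2^2.
\end{equation}
Consequently, $\langle\D^kZ,\D^kZ'\rangle=\E[\M^kZ(T)\,\M^kZ'(T)]$ for all $Z,Z'\in\St^k$.
\end{proposition}
\begin{proof}
The length of the $n$-th interval in \eqref{grad} is independent of its coefficient. Its mean is $\epsilon_k^2$, which is the square of the denominator. Therefore
\[
\|\D^kZ\|^2=\sum_{j=1}^d\sum_{n\ge1}\E\big[|\Delta Z(T^{k,j}_n)|^2\one_{\{T^{k,j}_n\le T\}}\big]=\En(Z).
\]
By Lemma \ref{mart}, $Z$ does not jump at predictable times, so $\N^kZ$ is continuous by \eqref{compjump}. Thus $\M^kZ$ is a local martingale of finite variation with the same jumps as $Z$. Its bracket at $T$ has expectation $\En(Z)<\infty$, which gives the martingale property and the second equality in \eqref{isonorm}. The last statement follows by polarization.
\end{proof}

\section{Differential structure of Wiener functionals}\label{secmain}

We now let $k\to\infty$. The following notions are those of \cite[Section 4]{LOS}.

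\begin{definition}\label{defs}
Let $X$ have the decomposition \eqref{dec}, and let $\Y=(X^k)$ be an imbedded discrete structure for $X$. Then $\Y$ is \textbf{stable} if $\M^kX^k\to H\cdot B$ weakly in $\BB$. It has \textbf{finite energy} if $\sup_k\En(X^k)<\infty$. In the latter case, $\mathcal{D}^{\Y}X$ denotes the weak limit of $\one_{[0,T]}\D^kX^k$ in $L^2_a$, if there is one. The process $X$ is \textbf{weakly differentiable} if $\mathcal{D}^{\Y}X$ exists for some $\Y$ of finite energy.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.1]{LOS}}]\label{main}
Let $X$ have the decomposition \eqref{dec}. Every stable imbedded discrete structure $\Y$ for $X$ has finite energy and satisfies $\mathcal{D}^{\Y}X=H$.
\end{theorem}

The test sequences for the proof are supplied by the next lemma.

\begin{lemma}\label{test}
For every $K\in L^2_a$ there are $\FF^k$-martingales $L^k\in\St^k$, null at zero, such that
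\[
\|L^k-K\cdot B\|_{\BB}+\|\D^kL^k-K\|\to0.
\]
\end{lemma}
\begin{proof}
For fixed $k$, the infimum of the left-hand side over $L^k$ is a seminorm in $K$. It is at most $3\|K\|$, by Doob's inequality and the choice $L^k=0$. So the integrands for which the lemma holds form a closed subspace, and we may take $K$ as in \eqref{elem}. Put
\[
g_k=\E[g|\F^k_s],\qquad L^k=g_k\big(A^{k,j}(t\wedge\cdot)-A^{k,j}(s\wedge\cdot)\big).
\]
This is a martingale in $\St^k$ by Lemma \ref{mart}. If $u^+$ denotes the first jump time of $A^{k,j}$ strictly after $u$, then $\D^kL^k=g_k\one_{[s^+,t^+)}e_j$. Since $u^+-u\le\rho_k$ for $u\le T$, we obtain
\begin{align*}
(L^k-K\cdot B)^*&\le2\epsilon_k\|g\|_\infty+2|g_k-g|\,(B^j)^*,\\
\|\D^kL^k-K\|&\le\|g\|_\infty(2\E\rho_k)^{1/2}+\sqrt T\,\|g_k-g\|_2.
\end{align*}
Lemma \ref{small} and dominated convergence finish the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
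Evaluation at $T$ is a bounded linear map from $\BB$ to $L^2(\Prob)$. Hence $\M^kX^k(T)\to(H\cdot B)(T)$ weakly in $L^2(\Prob)$. In particular this sequence is bounded, and by \eqref{isonorm} so is $\En(X^k)=\|\D^kX^k\|^2$. Let $K\in L^2_a$ and take $L^k$ from Lemma \ref{test}, so that $\M^kL^k=L^k$. By Proposition \ref{iso} and It\^o's isometry,
\begin{align*}
\langle\D^kX^k,K\rangle&=\langle\D^kX^k,\D^kL^k\rangle+o(1)=\E\big[\M^kX^k(T)\,L^k(T)\big]+o(1)\\
&\longrightarrow\E\big[(H\cdot B)(T)\,(K\cdot B)(T)\big]=\langle H,K\rangle.\qedhere
\end{align*}
\end{proof}

When stable structures exist, $\mathcal{D}X$ denotes the common value of their derivatives $\mathcal{D}^{\Y}X$.

\subsection{Differentiable processes}

For a partition $\pi$ given by $\FF$-stopping times $0=S_0<S_1<\cdots$ which tend to infinity, put
\[
|\pi|=\E\sup_{n\ge0}(S_{n+1}-S_n)\one_{\{S_n\le T\}},\qquad
Q_\pi(V)=\E\sum_{n\ge0}|V(S_{n+1})-V(S_n)|^2.
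\]
The process $X$ in \eqref{dec} is a \textbf{strong Dirichlet process} (Bertoin \cite{bertoin}), and \eqref{dec} is its \textbf{Dirichlet decomposition}, if $\sup_\pi Q_\pi(V)<\infty$ and $Q_\pi(V)\to0$ as $|\pi|\to0$. Theorem 4.2 of \cite{LOS} is the following statement in the case of a Dirichlet decomposition.

\begin{theorem}\label{exist}
Let $X$ have the decomposition \eqref{dec}. Then $X$ has a stable imbedded discrete structure, $X$ is weakly differentiable, and $\mathcal{D}X=H$. Moreover, $\N^kX^k\to V$ weakly in $\BB$ for every stable structure $(X^k)$.
\end{theorem}

Lemma \ref{test} takes care of the stochastic integral in \eqref{dec}. Its counterpart for the drift is as follows.

\begin{lemma}\label{drift}
For every Wiener functional $V$ there are $V^k\in\St^k\cap\BB$ such that
\[
\|V^k-V\|_{\BB}+\En(V^k)^{1/2}\to0.
\]
\end{lemma}
\begin{proof}
As in Lemma \ref{test}, the processes $V$ with this property form a closed subspace of $\BB$. It contains the constants. It also contains $V=g\psi$, where $\psi(u)=t\wedge u-s\wedge u$ and $s,t,g$ are as in \eqref{elem}. Indeed, let $g_k=\E[g|\F^k_s]$ and $V^k=g_k\psi(T^k_n)$ on $[T^k_n,T^k_{n+1})$. This process is $\FF^k$-adapted because $\psi$ vanishes on $[0,s]$, and Lemma \ref{small} applies to the bounds
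\[
(V^k-V)^*\le T|g_k-g|+\|g\|_\infty\rho_k,\qquad \En(V^k)\le\|g\|_\infty^2\,T\,\E\rho_k.
\]
By closedness, we may allow any $g\in L^2(\F_s)$.

For a general $V$, let $t_i=iT/m$, and let $V_m$ be the polygonal process with $V_m(0)=V(0)$ and $V_m(t_{i+1})=V(t_i)$ for $0\le i<m$. Its slope on $[t_i,t_{i+1}]$ belongs to $L^2(\F_{t_i})$, so $V_m$ is a finite sum of processes already treated. Finally, $V_m\to V$ in $\BB$, by uniform continuity of the paths and the bound $V_m^*\le V^*$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{exist}}]
Take $L^k$ from Lemma \ref{test} with $K=H$, and $V^k$ from Lemma \ref{drift}. Then $X^k=X(0)+L^k+V^k$ converges to $X$ in $\BB$. By Doob's inequality and \eqref{isonorm},
\[
\|\M^kX^k-L^k\|_{\BB}=\|\M^kV^k\|_{\BB}\le2\En(V^k)^{1/2}\to0.
\]
So this structure is stable, and Theorem \ref{main} shows that $X$ is weakly differentiable with $\mathcal{D}X=H$. For any stable structure, $\N^kX^k=X^k-X^k(0)-\M^kX^k$ converges weakly to $X-X(0)-H\cdot B=V$.
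\end{proof}

\begin{remark}\label{dependence}
Stability refers to a decomposition, and \eqref{dec} is not unique: any $H\in L^2_a$ may be used, with $V=X-X(0)-H\cdot B$. Thus, under Definition \ref{defs}, every Wiener functional is weakly differentiable, and $\mathcal{D}X$ depends on the decomposition. A Wiener functional can fail to be differentiable, as suggested in \cite[Remark 4.3]{LOS}, only relative to a prescribed structure.
\end{remark}

\subsection{The canonical structure}\label{seccanon}

This completes the proof of statements (i) and (ii). In view of Remark \ref{dependence}, it is of interest that the Dirichlet decomposition is also recovered by a structure built from $X$ alone. Write $P_n=\E[\,\cdot\,|\F^k_{T^k_n}]$, the level $k$ being understood. For $Z\in\BB$, the \textbf{canonical} approximation is
\[
\delta^kZ=P_nZ(T^k_n)\quad\text{on }[T^k_n,T^k_{n+1})\cap[0,T].
\]

\begin{theorem}\label{canon}
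Let \eqref{dec} be the Dirichlet decomposition of a strong Dirichlet process $X$. Then $(\delta^kX)$ is a stable imbedded discrete structure for $X$. More precisely,
\[
\delta^kX\to X,\qquad \M^k\delta^kX\to H\cdot B,\qquad \N^k\delta^kX\to V
\]
in the norm of $\BB$, and $\|\D^k\delta^kX-H\|\to0$.
\end{theorem}

We need to bound the energy of $\delta^kV$. For $d=1$, Jensen's inequality and the strong Markov property suffice \cite[Lemma 3.1]{LO}. For $d\ge2$, all coordinates but one are in the middle of a step at time $T^k_m$, so later jumps carry information about $\F_{T^k_m}$. The next lemma shows that this effect is summable.

\begin{lemma}\label{memory}
There is a summable sequence $(b_r)_{r\ge0}$, depending only on $d$, such that
\[
\|(P_{m+r+1}-P_{m+r})\xi\|_2\le b_r\|\xi\|_2\qquad\text{for all }k,m\ge1,\ r\ge0,\ \xi\in L^2(\F_{T^k_m}).
\]
\end{lemma}
\begin{proof}
The proof is given in Section \ref{appmemory}.
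\end{proof}

It yields inequality \eqref{energy} below, a form of \cite[Proposition 4.3]{LOS}. The argument there also goes through conditional independence, which is invoked after one step of a single coordinate. We use it only after every coordinate has jumped. The use of optional stopping in Step 2 is as in \cite{LO,LOS}.

\begin{proof}[\textbf{Proof of Theorem \ref{canon}}]
\textbf{Step 1: the process.} The linear map $\delta^k$ fixes $\St^k\cap\BB$. Since $(\delta^kZ)^*\le\sup_nP_nZ^*$, Doob's inequality shows that its norm on $\BB$ is at most $2$. If $X^k$ are the approximations of $X$ given by Lemma \ref{drift}, then $\|\delta^kX-X\|_{\BB}\le3\|X-X^k\|_{\BB}\to0$.

\smallskip
\textbf{Step 2: the martingale.} Let $M=H\cdot B$, and take $L^k$ from Lemma \ref{test} with $K=H$. Apply optional stopping to $M$ in $\FF$ and to $L^k$ in $\FF^k$. It shows that $\delta^kM-L^k$ equals $P_n(M(T)-L^k(T))$ on $[T^k_n,T^k_{n+1})\cap[0,T]$. This sequence is a martingale in $n$, so
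\[
\En(\delta^kM-L^k)\le\|M(T)-L^k(T)\|_2^2\to0.
\]

\smallskip
\textbf{Step 3: the drift.} Let $\xi_m=V(T^k_m)-V(T^k_{m-1})$. On $\{T^k_n\le T\}$, the jump of $\delta^kV$ at $T^k_n$ is
\[
P_nV(T^k_n)-P_{n-1}V(T^k_{n-1})=P_n\xi_n+\sum_{m=1}^{n-1}(P_n-P_{n-1})\xi_m.
\]
By Lemma \ref{memory}, this variable has norm at most $\|\xi_n\|_2+\sum_{m<n}b_{n-1-m}\|\xi_m\|_2$. Young's convolution inequality in $\ell^2$ gives
\begin{equation}\label{energy}
\En(\delta^kV)\le\Big(1+\sum_{r\ge0}b_r\Big)^2Q_{\pi_k}(V),\qquad \pi_k=(T^k_n)_{n\ge0}.
\end{equation}
The right-hand side is finite, and it tends to zero because $|\pi_k|\le\E\rho_k\to0$.

\smallskip
\textbf{Step 4: conclusion.} By Steps 2 and 3, $\delta^kX\in\St^k$ and $\En(\delta^kX-L^k)\to0$. By \eqref{isonorm} and Doob's inequality, $\|\D^k\delta^kX-\D^kL^k\|\to0$ and $\|\M^k\delta^kX-L^k\|_{\BB}\to0$. Lemma \ref{test} now gives the limits of $\D^k\delta^kX$ and $\M^k\delta^kX$. That of $\N^k\delta^kX$ follows from \eqref{doob} and Step 1.
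\end{proof}

\begin{remark}
The convergence of the brackets, from which \cite{LOS} starts, is now a consequence. Let $Z\in\St^k$ and $t\le T$, and let $t^+$ be as in the proof of Lemma \ref{test}. The terms of the sum
\[
[Z,A^{k,j}](t)-\int_0^{t^+}\D^{k,j}Z(u)\,du=\sum_{n\ge1}\D^{k,j}Z(T^{k,j}_n)\one_{\{T^{k,j}_n\le t\}}\big(\epsilon_k^2-(T^{k,j}_{n+1}-T^{k,j}_n)\big)
\]
are orthogonal, so its second moment is at most $\epsilon_k^2\operatorname{Var}(\tau)\En(Z)$. The integral over $[t,t^+]$ has $L^1$ norm at most $(\En(Z)\,\E\rho_k)^{1/2}$. Hence $[X^k,A^{k,j}](t)\to\int_0^tH_j(u)\,du$ weakly in $L^1(\Prob)$ for every stable structure, and in norm for the structure of Theorem \ref{canon}.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{mart}}\label{appmart}

We use the following case of Jacod's formula \cite{jacod}; see also \cite[Theorem III.1.33]{JS}. Consider a renewal process whose waiting times have density $f$ and distribution function $F$, and mark its points with i.i.d.\ fair signs, independent of the waiting times. In the filtration of the marked process, the number of points with a given sign has the compensator
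\[
t\mapsto\frac12\int_0^t\frac{f(\alpha_u)}{1-F(\alpha_u)}\,du,
\]
where $\alpha_u$ is the time elapsed at $u$ since the last point, or since $0$ if there is none.

Thus, in the filtration of $A^{k,j}$, the numbers of upward and of downward jumps have the same continuous compensator. This remains true in $\FF^k$, since the other walks are independent of $A^{k,j}$. Taking the difference shows that $A^{k,j}$ is an $\FF^k$-local martingale. It is a square-integrable martingale on $[0,T]$ because $(A^{k,j})^*\le(B^j)^*+\epsilon_k$. Taking the sum and applying \eqref{compjump} shows that $A^{k,j}$ does not jump at predictable times.\qed

\subsection{Proof of Lemma \ref{memory}}\label{appmemory}

We drop $k$ from the notation for the walks and their jump times. Put $n=m+r$, and let $R$ be the event that each of the $d$ walks jumps during $(T_m,T_n]$.

\smallskip
\textbf{Step 1.} We show that $(P_{n+1}-P_n)(\xi\one_R)=0$. For a vector $a=(a_1,\ldots,a_d)$ of positive integers, consider the completed $\sigma$-fields
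\[
\mathcal{G}_a=\sigma\big(A^j(\cdot\wedge T^j_{a_j}):j\le d\big)\ \subset\ \mathcal{H}_a=\sigma\big(B^j(\cdot\wedge T^j_{a_j}):j\le d\big).
\]
The first one records the first $a_j$ steps of the $j$-th walk, for each $j$. The remaining steps are jointly independent of $\mathcal{H}_a$, by the strong Markov property of each $B^j$ and the independence of the coordinates. Together with $\mathcal{G}_a$ they generate $\F^k_\infty$. Hence
\begin{equation}\label{ci}
\E[\eta|\F^k_\infty]=\E[\eta|\mathcal{G}_a]\qquad\text{for }\eta\in L^2(\mathcal{H}_a).
\end{equation}
The events $C_a=\{\max_jT^j_{a_j-1}<\min_jT^j_{a_j}\}\in\mathcal{G}_a$ with $\sum_j(a_j-1)=m$ form a finite partition of $\Omega$, up to a null set. On $C_a$ we have $T_m=\max_jT^j_{a_j-1}$, and $T^j_{a_j}$ is the first jump time of $A^j$ after $T_m$. Since $\xi$ is a.s.\ a measurable function of $T_m$ and $B(\cdot\wedge T_m)$, the variable $\xi\one_{C_a}$ is $\mathcal{H}_a$-measurable. On $C_a$, the event $R$ coincides with $\{S_a\le T_n\}$, where $S_a=\max_jT^j_{a_j}$. So \eqref{ci} gives
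\[
\E[\xi\one_R|\F^k_\infty]=\sum_a\one_{\{S_a\le T_n\}}\E[\xi\one_{C_a}|\mathcal{G}_a].
\]
The right-hand side is $\F^k_{T_n}$-measurable because $\mathcal{G}_a\subset\F^k_{S_a}$. This proves the claim.

\smallskip
\textbf{Step 2.} We bound the probability of $R^c$. Fix $j$ and $l$. Consider the event that, over $[T_l,T_l+\epsilon_k^2]$, the increment of $B^j$ exceeds $2\epsilon_k$ while every other coordinate stays within $\epsilon_k/3$ of its value at $T_l$. This event is independent of $\F_{T_l}$, and by scaling its probability $p>0$ depends only on $d$. When it occurs, $A^j$ jumps during $(T_l,T_l+\epsilon_k^2]$ and every other walk jumps there at most once. So $A^j$ jumps during $(T_l,T_{l+d}]$. Conditioning successively on $\F_{T_l}$ for $l=m,m+d,m+2d,\ldots$, and summing over $j$, we get
\[
\Prob(R^c\,|\,\F_{T_m})\le b_r^2,\qquad\text{where}\quad b_r=\big(d\,(1-p)^{\lfloor r/d\rfloor}\big)^{1/2}.
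\]
The sequence $(b_r)$ is summable. Since $P_{n+1}-P_n$ is an orthogonal projection, Step 1 yields
\[
\|(P_{n+1}-P_n)\xi\|_2\le\|\xi\one_{R^c}\|_2\le b_r\|\xi\|_2,
\]
as required.\qed

\end{document}
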